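\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\HQ}{\operatorname{HQ}}

\begin{document}

\title[Hyperbolic Fixed Points and Short Floer Cylinders]{A Short Proof
of the Ginzburg--G\"urel Theorem on Hyperbolic Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ginzburg and G\"urel showed that one hyperbolic periodic orbit of a
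Hamiltonian diffeomorphism forces infinitely many periodic orbits,
provided that the manifold is monotone, has a large minimal Chern
number, and satisfies a certain relation in quantum homology. We give a
short proof of their theorem which uses neither Floer homology nor the
mean index.

The new step is a parity count in a single moduli space. It shows that
every contractible periodic orbit of a generic Hamiltonian is an end of
a non-trivial Floer cylinder whose energy is at most half the minimal
area of a sphere. The count does not involve the size of the minimal
Chern number, and so the theorem extends, for instance, to all complex
Grassmannians.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main result}

\subsection{Introduction}
In this paper we give a short proof, and an extension, of the theorem
of Ginzburg and G\"urel \cite{GG1} that a hyperbolic periodic orbit
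forces infinitely many periodic orbits on a class of monotone
symplectic manifolds containing $\CP^n$.

Many of these manifolds carry Hamiltonian diffeomorphisms with only
finitely many periodic points, such as generic rotations of $\CP^n$.
Franks' theorem \cite{Fr} on $S^2$ and the Hofer--Zehnder conjecture
\cite[p.~263]{HZ} suggest that such maps have no periodic points beyond
those required by topology. Shelukhin \cite{Sh} proved a homological
form of this conjecture for monotone manifolds with semisimple even
quantum homology; see \cite{BSWX} for recent developments. The theorem
considered here is of a different kind: it restricts the type of one
orbit, with no assumption on the number of fixed points or on
semisimplicity.

The proof in \cite{GG1} has a local half and a global half. The local
half is the crossing energy theorem, which bounds from below, uniformly
in the period, the energy of Floer cylinders asymptotic to the iterates
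of a hyperbolic orbit. The global half violates this bound using the
action of quantum homology on filtered Floer homology. The same scheme
was later applied to symplectomorphisms in \cite{Ba} and to locally
maximal orbits in \cite{GG2}, and Allais \cite{Al} gave a proof for
$\CP^n$ by generating functions. The local half was simplified by
\c{C}ineli, Ginzburg and G\"urel in \cite[Section~6]{CGG}. Our
contribution is to replace the global half by a direct count.

\subsection{Main theorem}
Let $(M^{2n},\omega)$ be a closed connected symplectic manifold which
is \emph{strictly monotone}: on $\pi_2(M)$ we have
$[\omega]=\lambda c_1(TM)\neq 0$ with $\lambda>0$. Let $N$ be the
minimal Chern number. All homology is taken over $\Z_2$. We write $*$
for the quantum product on $\HQ_*(M)=\HH_*(M)\otimes\Z_2[q,q^{-1}]$,
where $|q|=-2N$.

\begin{Theorem}[{\cite[Theorem 1.1]{GG1}}]
\label{thm:GG}
Suppose that $N\geq n/2+1$ and that $\beta*\alpha=q^\nu[M]$ for some
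$\alpha,\beta\in\HH_*(M)$ of degree less than $2n$, where either
\textup{(i)} $\nu=1$ or \textup{(ii)} $|\alpha|\geq 3n+1-2N$. If a
Hamiltonian diffeomorphism of $M$ has a contractible hyperbolic
periodic orbit, then it has infinitely many periodic orbits.
\end{Theorem}

We prove the following stronger statement, in which $N$ is arbitrary.

\begin{Theorem}
\label{thm:main}
Suppose that
\begin{equation}
\label{eq:relation}
\beta*\alpha=q[M]
\quad\text{for some $\alpha,\beta\in\HH_*(M)$ of degree less than $2n$.}
\end{equation}
If a Hamiltonian diffeomorphism $\varphi_H$ of $M$ has a contractible
hyperbolic periodic orbit $\gamma$, then it has infinitely many
periodic orbits.
\end{Theorem}

To deduce Theorem \ref{thm:GG}, it is enough to see that Case (ii) is
contained in Case (i). Comparing degrees gives
$2N\nu=4n-|\alpha|-|\beta|$. Hence, in Case (ii),
$$
0<2N\nu\leq 4n-|\alpha|\leq 2N+n-1<4N,
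$$
and $\nu=1$.

Nothing is assumed about non-degeneracy of the other orbits of
$\varphi_H$. Condition \eqref{eq:relation} holds for every complex
Grassmannian: by the quantum Pieri rule \cite{Be}, one can take the
Schubert classes of a full row and a full column. It is also inherited
by the product with a closed symplectically aspherical manifold of any
dimension. The possibility of dropping the bound on $N$ was raised in
\cite[Section 1.3]{GG1}.

\subsection{Discussion}
In order to let $\alpha$ and $\beta$ act on an iterate of $\gamma$,
Ginzburg and G\"urel first show that this orbit represents a non-zero
class in a suitable filtered Floer homology group. That step is
responsible for the mean index, the augmented action, the choice of
action windows and the condition $N\geq n/2+1$ in their proof. Our
point is that the step can be omitted. Theorem \ref{thm:short} produces
a cylinder of energy at most half the minimal area at \emph{every}
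contractible orbit, whether or not it is a cycle. The analysis we quote
is a part of what is needed to set up the module structure used in
\cite{GG1}: transversality, compactness, and gluing one sphere to a
trivial cylinder. Broken cylinders are never glued.

Several ideas are borrowed. Letting two marked points on a Floer
cylinder collide is the standard way to prove that quantum homology
acts on Floer homology; see \cite{Fl,LO,PSS}. In effect, we examine one
matrix entry of the resulting chain homotopy. Bubbling in the space of
cylinders from an orbit to itself was studied by Barraud and Cornea
\cite{BC}, who obtained algebraic criteria for detecting periodic
orbits. The choice of the period and the limit argument in Section
\ref{sec:proof} come from \cite{GG1}. That ordinary small-energy
estimates can replace the target-local compactness theorem \cite{Fi} in
this argument is known from \cite[Section~6]{CGG}. We include the
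argument in full and use no result from \cite{GG1} or \cite{CGG}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and states the standard facts about
holomorphic spheres and Floer cylinders on which the proof rests.

\subsection{Conventions and notation}
The areas of spheres in $M$ form the group $\lambda_0\Z$, where
$\lambda_0=\lambda N$. For $a$ in $\R$ or $\R/\lambda_0\Z$, let $\|a\|$
be the distance from $a$ to $\lambda_0\Z$.

Let $K\colon S^1_k\times M\to\R$ be a Hamiltonian, where
$S^1_k=\R/k\Z$ and $k$ is a positive integer, and let
$i_{X_K}\omega=-dK$. A contractible $k$-periodic orbit $x$, bounding a
disk $D$, has action
$$
\CA_K(x)=-\int_D\omega+\int_0^kK(t,x(t))\,dt\ \in\ \R/\lambda_0\Z .
$$
Iterating an orbit $m$ times multiplies its action by $m$. The orbit is
\emph{non-degenerate} if $1$ is not an eigenvalue of its linearized
return map, and \emph{hyperbolic} if no eigenvalue lies on the unit
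circle.

Let $J$ be a time-independent almost complex structure compatible with
$\omega$. A \emph{Floer cylinder} from $x$ to $y$ is a solution
$u\colon\R\times S^1_k\to M$ of
\begin{equation}
\label{eq:floer}
\p_su+J\big(\p_tu-X_K(t,u)\big)=0
\end{equation}
converging to $x$ as $s\to-\infty$ and to $y$ as $s\to\infty$. We call
$x$ and $y$ its \emph{ends}. Its energy
$E(u)=\int|\p_su|^2\,ds\,dt$ satisfies
\begin{equation}
\label{eq:energy}
E(u)\equiv\CA_K(x)-\CA_K(y)\pmod{\lambda_0}.
\end{equation}
The cylinder is \emph{trivial} if $E(u)=0$, that is, if $u(s,t)=x(t)$.

We identify the $(s,t)$-plane with $\C$ and also regard $u$ as a map
defined on $\C$. Thus $u(r)=u(r,0)$ for real $r$. Unless stated
otherwise, maps converge in $C^\infty$ on compact sets.

\subsection{Minimal spheres and the quantum product}
\label{sec:spheres}
For the facts in this subsection see \cite[Chapters 3, 5, 7, 11]{MS}. A
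\emph{minimal sphere} is a $J$-holomorphic map
$v\colon\C\cup\{\infty\}\to M$ of area $\lambda_0$. Minimal spheres are
simple, and up to reparametrization they form a compact space. We take
$J$ generic, so that they are all regular and form a manifold of
dimension $2n+2N$.

Call $p\in M$ a \emph{regular point} if it is a regular value of
$v\mapsto v(\infty)$. By compactness and Sard's theorem, regular points
form an open dense set. For such a point, the minimal spheres with
$v(\infty)=p$ form a manifold $\CS$ of dimension $2N$, on which the
affine group of $\C$ acts freely and properly. Set
\begin{align*}
\Omega&=\{p\}\cup\{v(0)\mid v\in\CS\},\\
V&=\{(a,b)\in M\times M\mid a\neq p,\ b\neq p\}
   \setminus\{(a,a)\mid a\in\Omega\}.
\end{align*}
The set $\Omega$ is the union of $p$ and all minimal spheres through
$p$. It is compact, so $V$ is open. Since $v\mapsto v(0)$ factors
through $\CS/\C^*$, the set $\Omega$ is covered by smooth images of
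manifolds of dimension at most $2N-2$.

By Thom's theorem \cite{Th}, the classes $\alpha$ and $\beta$ are
represented by smooth maps $\sigma$ and $\tau$ from closed manifolds to
$M$. By the definition of the quantum product, \eqref{eq:relation} has
the following consequences.
\begin{itemize}
\item[(Q1)] The cycle $\sigma\times\tau$ has codimension $2N$ in
$M\times M$.
\item[(Q2)] The intersection product $\alpha\cap\beta$ is zero.
\item[(Q3)] If $\sigma\times\tau$ lies in $V$ and is transverse to the
map $\CS\to M\times M$, $v\mapsto(v(0),v(1))$, then the number of their
intersections is odd.
\end{itemize}
These express, respectively, the degree of $\beta*\alpha$, its
classical term, and the Gromov--Witten invariant which is the
coefficient of $q[M]$.

\subsection{Floer cylinders}
\label{sec:cylinders}

\subsubsection{Transversality}
Call $K$ \emph{regular} if its $k$-periodic orbits are non-degenerate
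and the linearization of \eqref{eq:floer} is onto at every Floer
cylinder. For fixed $J$ and $k$, regular Hamiltonians are
$C^\infty$-dense; see \cite{FHS} or \cite[Lecture~1]{Sa}.

Let $K$ be regular, and let $x$ be a contractible $k$-periodic orbit
such that $p=x(0)$ is a regular point. Denote by $\CM$ the space of
Floer cylinders from $x$ to $x$ with energy $\lambda_0$. We do not
divide by translations. By monotonicity and the index formula, $\CM$ is
a manifold of dimension $2N$.

\subsubsection{Compactness}
By Gromov--Floer compactness (see \cite{HS}, \cite[Lectures 3, 4]{Sa},
\cite[Section 19]{FO}), a sequence in $\CM$ has a subsequence
converging, without loss of energy, to a connected chain of cylinders
with spheres attached. A single non-constant sphere uses up all the
energy. Thus there is a subsequence $u_i$ of one of three kinds.
\begin{itemize}
\item[(C1)] \emph{Convergence.} For some $s_i\in\R$, the translates
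$u_i(\cdot+s_i)$ converge in $\CM$, and in particular uniformly on the
whole cylinder.
\item[(C2)] \emph{Breaking.} The limit is a chain of two or more
non-trivial cylinders, beginning and ending at $x$, of total energy
$\lambda_0$.
\item[(C3)] \emph{Bubbling.} The limit is the trivial cylinder with one
minimal sphere $w$ attached. Explicitly, there are points
$\zeta_i=(s_i,t_i)$ and scales $0<\delta_i\to0$ such that
$u_i(\zeta_i+\delta_iz)\to w(z)$ and $x(t_i)\to w(\infty)$. Moreover,
for every $\eps>0$ there is an $R$ such that, for large $i$, the point
$u_i(s,t)$ is $\eps$-close to $x(t)$ outside the disk of radius
$R\delta_i$ about $\zeta_i$ in the cylinder.
\end{itemize}

\subsubsection{Gluing}
Attach $v\in\CS$ to the trivial cylinder over $x$ at the point $0$.
This nodal curve is regular with its domain held fixed. Indeed, the
linearized operator on the cylinder is invertible because $x$ is
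non-degenerate, and the one on the sphere is onto on sections vanishing
at $\infty$ because $p$ is a regular point.

The gluing theorem for one interior node therefore applies. See
\cite[Chapter 10]{MS} for closed curves, and \cite[Section 19]{FO} or
\cite[Appendix C]{Pa} for Floer cylinders; no obstruction space is
needed here. It says that the nearby cylinders are parametrized by the
position $\zeta$ of the node, the gluing parameter $\delta$, and the
unparametrized sphere. More precisely, let $\Sigma\subset\CS$ be a
small slice through $v$ for the action of the affine group.
\begin{itemize}
\item[(G)] For small $\eps>0$ there is a homeomorphism
$(\zeta,\delta,w)\mapsto u_{\zeta,\delta,w}$ from
$$
\{\zeta\in\C\mid|\zeta|<\eps\}\times
\{\delta\in\C\mid 0<|\delta|<\eps\}\times\Sigma
$$
onto an open subset of $\CM$, with the following property. A sequence
$u_i\in\CM$ bubbles off the sphere $w\in\Sigma$ (up to affine
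reparametrization) at the point $0$ if and only if
$u_i=u_{\zeta_i,\delta_i,w_i}$ for large $i$, with
$(\zeta_i,\delta_i,w_i)\to(0,0,w)$. In this case
$u_i(\zeta_i+\delta_iz)\to w(z)$.
\end{itemize}

\section{Short Floer cylinders}
\label{sec:short}

In this section we convert the relation \eqref{eq:relation} into an
upper bound on energy. Hyperbolicity and iteration play no role here.

\subsection{Setting}
As in Section \ref{sec:cylinders}, let $K$ be a regular $k$-periodic
Hamiltonian and let $x$ be a contractible $k$-periodic orbit such that
$p=x(0)$ is a regular point.

\begin{Theorem}
\label{thm:short}
If \eqref{eq:relation} holds, then $x$ is an end of a Floer cylinder
$u$ with
$$
0<E(u)\leq\lambda_0/2 .
$$
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:short}}
In a chain as in (C2), the first or the last cylinder has energy at
most $\lambda_0/2$. So let us assume that (C2) never occurs and derive
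a contradiction.

We mark the points $0$ and $r\geq0$ on the cylinder. They can collide
either on the cylinder or on a bubble. Accordingly, set
$$
\CN=\big(\CM\times[0,\infty)\big)\cup\CS,
$$
where $(u_i,r_i)$ converges to $v\in\CS$ when $0<r_i\to0$ and
$u_i(r_iz)\to v(z)$. The map
$$
e\colon\CN\to M\times M,\qquad
e(u,r)=\big(u(0),u(r)\big),\quad e(v)=\big(v(0),v(1)\big),
$$
is continuous.

By (G), the space $\CN$ is a topological manifold with boundary
\begin{equation}
\label{eq:boundary}
\p\CN=\big(\CM\times\{0\}\big)\sqcup\CS .
\end{equation}
Indeed, a boundary chart at $v\in\CS$ is obtained by substituting
$\zeta=r\xi$ and $\delta=r\eta$. It sends a point $(r,\xi,\eta,w)$ near
$(0,0,1,v)$ to $(u_{r\xi,r\eta,w},r)$ when $r>0$, and to the sphere
$w((z-\xi)/\eta)$ when $r=0$. This map is continuous and injective. To
see that it is open at $r=0$, let $(u_i,r_i)$ converge to
$w((z-\xi)/\eta)$, and write $u_i=u_{\zeta_i,\delta_i,w_i}$ as in (G).
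There is enough energy for only one bubble, so the rescalings $r_iz$
and $\zeta_i+\delta_iz$ differ by a relatively compact sequence of
affine maps. Since the affine group acts freely on $\CS$, it follows
that $(\zeta_i/r_i,\delta_i/r_i)\to(\xi,\eta)$.

\begin{Lemma}
\label{lemma:proper}
The map $e$ is proper over $V$, i.e., compact subsets of $V$ have
compact preimages.
\end{Lemma}

\begin{proof}
Since $\CM\times[0,\infty)$ is dense in $\CN$, it suffices to find a
convergent subsequence of every sequence $(u_i,r_i)$ with
$e(u_i,r_i)\to(a,b)\in V$. We may assume that (C1) or (C3) holds.

In the case (C1), the limit $u$ satisfies $u(s,0)\to p$ as
$s\to\pm\infty$. Since $a\neq p$ and $b\neq p$, the sequences $s_i$ and
$r_i-s_i$ are bounded. Hence a subsequence of $(u_i,r_i)$ converges in
$\CM\times[0,\infty)$.

In the case (C3), the conditions $a\neq p$ and $b\neq p$ place both
marked points within distance $R\delta_i$ of $\zeta_i$, for some fixed
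$R$. Thus $\zeta_i\to0$ and $w\in\CS$. After passing to a subsequence,
$$
-\zeta_i/\delta_i\to z_0\in\C,\qquad
(r_i-\zeta_i)/\delta_i\to z_1\in\C,
$$
and then $a=w(z_0)$ and $b=w(z_1)$. We have $z_0\neq z_1$, for
otherwise $a=b\in\Omega$. Therefore $0<r_i\to0$, and $u_i(r_iz)$
converges to the sphere $w(z_0+(z_1-z_0)z)$, which belongs to $\CS$.
\end{proof}

Recall that a map from a manifold, proper over an open set, has a mod
$2$ intersection number with every cycle of complementary dimension in
that set. This number vanishes if the cycle bounds in the open set. It
also vanishes if the map is the boundary of a map which is proper over
the open set.

Compose $\sigma$ and $\tau$ with generic diffeomorphisms close to the
identity. Then they are transverse to each other, and $\sigma\times\tau$
is transverse to $e|_{\p\CN}$. Both cycles miss $p$, because their
dimensions are less than $2n$. By (Q1), the cycle $\sigma\times\tau$
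also misses the diagonal copy of $\Omega$, which has dimension at most
$2N-2$. So $\sigma\times\tau$ lies in $V$. Now \eqref{eq:boundary} and
Lemma \ref{lemma:proper} give
\begin{equation}
\label{eq:count}
e|_{\CM\times\{0\}}\cdot(\sigma\times\tau)
=e|_{\CS}\cdot(\sigma\times\tau)\quad\text{in }\Z_2 .
\end{equation}
The right-hand side is $1$ by (Q3).

The left-hand side is the intersection number of the map
$\ev\colon\CM\to M$, $u\mapsto u(0)$, with the cycle $\sigma\cap\tau$.
This cycle lies in $M\setminus\Omega$, and $\ev$ is proper over
$M\setminus\Omega$ by Lemma \ref{lemma:proper}. By (Q2), the cycle
$\sigma\cap\tau$ bounds a smooth chain in $M$. That chain has
codimension $2N-1$, so in general position it misses $\Omega$. Hence
$\sigma\cap\tau$ bounds in $M\setminus\Omega$, and the left-hand side
of \eqref{eq:count} is $0$. This is the desired contradiction. \qed

\section{Proof of the main theorem}
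\label{sec:proof}

\subsection{Idea of the proof}
If there are only finitely many periodic orbits, then for suitable
periods all actions are close to $0$ in $\R/\lambda_0\Z$. The cylinder
given by Theorem \ref{thm:short} then has very small energy, so its
circles $t\mapsto u(s,t)$ nearly follow the flow. Consider such a
circle at the moment when it leaves a neighborhood of $\gamma$. In the
limit it becomes a second orbit which stays near $\gamma$ for all time,
and hyperbolicity forbids this.

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $\varphi=\varphi_H$ has finitely many periodic points.
Replacing $H(t,\cdot)$ by $mH(mt,\cdot)$ for a sufficiently divisible
$m$, we may assume that $\gamma$ is one-periodic and that every
periodic point is fixed. We may also assume that a one-periodic orbit
with a contractible iterate is itself contractible.

The fixed point $\gamma(0)$ is hyperbolic. By the Hartman--Grobman
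theorem, it is the center of a closed ball $B$ such that
\begin{equation}
\label{eq:isolated}
\varphi^j(b)\in B\text{ for all }j\in\Z
\quad\Longrightarrow\quad b=\gamma(0).
\end{equation}
In particular, $B$ contains no other periodic point. Fix a generic $J$
as in Section \ref{sec:spheres}. Pushing $J$ forward by a Hamiltonian
diffeomorphism, we can make $\gamma(0)$ a regular point.

\smallskip
\emph{Step 1: Cylinders with energy tending to zero.}
Let $a_1,\dots,a_l$ be the actions of the contractible one-periodic
orbits of $H$. By Dirichlet's approximation theorem, for each $i\geq1$
there is an integer $k_i\geq1$ such that
$\|k_ia_1\|,\dots,\|k_ia_l\|<1/i$. Choose a regular $k_i$-periodic
Hamiltonian $K_i$ so close to $H$ that the following hold.
\begin{itemize}
\item[(a)] The $C^i$-norm of $K_i-H$ on $\R\times M$ is less than
$1/i$.
\item[(b)] Every contractible $k_i$-periodic orbit $y$ of $K_i$ has
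$\|\CA_{K_i}(y)\|<1/i$.
\item[(c)] Exactly one $k_i$-periodic orbit $x_i$ of $K_i$ has
$x_i(0)\in B$. It is contractible, $x_i(0)$ is a regular point, and
$x_i(j)$ lies in the interior of $B$ for all $j\in\Z$.
\end{itemize}
This is possible because $k_i$ is fixed before $K_i$ is chosen. As
$K_i$ approaches $H$, its $k_i$-periodic orbits accumulate only on
those of $H$, and the non-degenerate orbit $\gamma^{k_i}$ has a unique
continuation.

By Theorem \ref{thm:short}, the orbit $x_i$ is an end of a Floer
cylinder $u_i$ for $K_i$ with $0<E(u_i)\leq\lambda_0/2$. Let $y_i$ be
the other end. By \eqref{eq:energy} and (b),
$$
y_i\neq x_i\qquad\text{and}\qquad E(u_i)=\|E(u_i)\|<2/i .
$$

\smallskip
\emph{Step 2: Passing to the limit.}
Consider the closed set
$$
\{s\in\R\mid u_i(s,j)\in B\text{ for all }j\in\Z\}.
$$
By (c), it contains a half-line at the end $x_i$ and misses a half-line
at the end $y_i$. So it has a boundary point $s_i$. Then
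$u_i(s_i,j)\in B$ for all $j$ and, by periodicity,
$u_i(s_i,j_i)\in\p B$ for some integer $j_i$.

The maps $w_i(s,t)=u_i(s+s_i,t+j_i)$ are defined on all of $\C$. They
solve \eqref{eq:floer} for the Hamiltonians $K_i(t+j_i,\cdot)$, which
converge to $H$ by (a). Their energy on every compact set tends to
zero. Hence their first derivatives are locally uniformly bounded:
otherwise the usual rescaling, \cite[Section 4.2]{MS}, would produce a
non-constant $J$-holomorphic plane of zero energy. By elliptic
regularity, \cite[Appendix B]{MS}, a subsequence converges to a
solution $w\colon\C\to M$ of \eqref{eq:floer} for $H$ with $\p_sw=0$.

Thus $t\mapsto w(0,t)$ is an integral curve of $X_H$. The point
$b=w(0,0)$ lies on $\p B$, while $\varphi^j(b)=w(0,j)\in B$ for all
$j\in\Z$. This contradicts \eqref{eq:isolated}. Theorem \ref{thm:main}
is proved, and with it Theorem \ref{thm:GG}. \qed

\begin{Remark}[Non-contractible orbits]
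Contractibility was used only to define the action and to compute
$\dim\CM$. Suppose, as in \cite[Section 2.4]{GG1}, that on all tori in
$M$ the classes $[\omega]$ and $\lambda c_1(TM)$ agree and take values
in $\lambda_0\Z$. Then $\gamma$ need not be contractible. Indeed, we
still have $\dim\CM=2N$. The action of an orbit freely homotopic to
$\gamma^k$ is defined in $\R/\lambda_0\Z$ by using a homotopy from
$\gamma^k$ in place of a disk. Choose $m$ so that $y^k\simeq\gamma^k$
implies $y\simeq\gamma$ for all one-periodic orbits $y$. The proof then
applies with ``contractible'' replaced by ``homotopic to the
corresponding iterate of $\gamma$''.
\end{Remark}

\end{document}
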